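# No least algebra above $\aleph_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every cardinal $\kappa\geq\aleph_2$ there is, in ZFC, a complete Boolean algebra of uniform density $\kappa$ into which the Cohen algebra $\mathbb C(\kappa)$ does not embed. In fact, the algebras of uniform density $\kappa$ have no least member. This settles a problem of Shelah and Zapletal.

## 0. Introduction

The density of a complete Boolean algebra is the smallest size of a dense subset. The density is *uniform* if it is the same below every nonzero element. Let $\mathrm{BA}(\kappa)$ be the class of complete algebras of uniform density $\kappa$, quasiordered by complete embeddability. Its simplest member is the algebra $\mathbb C(\kappa)$ adding $\kappa$ Cohen reals.

Up to isomorphism, $\mathbb C(\aleph_0)$ is the only member of $\mathrm{BA}(\aleph_0)$. Shelah and Zapletal [SZ] proved that under PFA, $\mathbb C(\aleph_1)$ is the least member of $\mathrm{BA}(\aleph_1)$, and that under $\mathrm{MA}_{\aleph_1}$ it embeds into every c.c.c. member. In the opposite direction, they used pcf theory to find an algebra in $\mathrm{BA}(\aleph_{\omega+1})$ into which $\mathbb C(\aleph_{\omega+1})$ does not embed. They left open whether their positive theorem can hold at higher densities, the first case being $\aleph_2$. We show that it holds at none of them.

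**0.1. Theorem.** *For every cardinal $\kappa\geq\aleph_2$ there is an algebra $B\in\mathrm{BA}(\kappa)$ such that no algebra of density $\kappa$ embeds into both $B$ and $\mathbb C(\kappa)$. In particular, $\mathbb C(\kappa)$ does not embed into $B$, and $\mathrm{BA}(\kappa)$ has no least member.*

If $\kappa^{\aleph_0}=\kappa$, a measure algebra will do. The point is to avoid assumptions on cardinal arithmetic, since the usual forcings that add few Cohen reals may all have density above $\kappa$. The theorem includes singular cardinals and cardinals below the continuum.

Restricting attention to c.c.c. algebras does not help, at least in the following two ranges.

**0.2. Theorem.** *If $\aleph_2\leq\kappa<\aleph_{\omega_1}$ or $\kappa\geq\beth_\omega$, then the algebra $B$ can be chosen c.c.c. In the first range it can moreover be chosen so that even $\mathbb C(\aleph_1)$ does not embed into it.*

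In the absence of a least algebra one can ask for a small *basis*, that is, a subclass of $\mathrm{BA}(\kappa)$ with a member embedding into any given algebra in $\mathrm{BA}(\kappa)$.

**0.3. Example.** *For $2\leq n<\omega$ there are $n$ algebras in $\mathrm{BA}(\aleph_n)$ such that no algebra of density $\aleph_n$ embeds into two of them. Thus every basis of $\mathrm{BA}(\aleph_n)$ has at least $n$ members.*

Two questions remain.

**0.4. Question.** Can the algebra in Theorem 0.1 always be chosen c.c.c.?

For some cardinals in the interval $[\aleph_{\omega_1},\beth_\omega)$, our construction may give an algebra that collapses $\aleph_1$.

**0.5. Question.** Is it consistent that $\mathrm{BA}(\aleph_2)$ has a finite basis?

We work in ZFC and use the notation of [J]. All algebras, subalgebras and embeddings are complete unless stated otherwise. Conditions of a poset are identified with their images in its completion. If $A$ is a subalgebra of $B$ and $b\in B$, then $\pi_A(b)$ is the least element of $A$ above $b$. For an ideal $J$, $\operatorname{cof}(J)$ is the smallest size of a cofinal subset of $\langle J,\subseteq\rangle$. The cardinal $\mathfrak b$ is the smallest size of a subset of $\omega^\omega$ unbounded modulo finite. Section 1 proves the two theorems, and Section 2 constructs Example 0.3.

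## 1. The theorems

We first isolate a property that no large subalgebra of a Cohen algebra has. Algebras with this property are then obtained from a long chain of functions, from a small covering family, or from the failure of covering by way of pcf theory.

### 1.1. Subalgebras of Cohen algebras

**1.1.1. Definition.** Let $\lambda$ be an uncountable cardinal. An algebra $B$ is *$\lambda$-crowded* if for every sequence $\langle b_\alpha:\alpha<\lambda\rangle$ of nonzero elements there are pairwise disjoint finite sets $F_k\subseteq\lambda$, $k<\omega$, such that
$$\bigwedge_{k<\omega}\ \bigvee_{\alpha\in F_k}b_\alpha\neq0 .$$

It is enough to consider sequences from a dense subset of $B$. If infinitely many terms have a common nonzero lower bound, then singletons will serve as the sets $F_k$. Subalgebras of $\lambda$-crowded algebras are $\lambda$-crowded.

A subalgebra of a Cohen algebra need not be Cohen [KS], so the next lemma requires an argument. Filtrations of this kind are familiar from the study of Noetherian types of dyadic compacta [M].

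**1.1.2. Lemma.** *A subalgebra $A$ of a Cohen algebra is not $\lambda$-crowded if its density is at least $\lambda$.*

*Proof.* View the Cohen algebra as the completion of the poset of finite partial functions from a set $I$ to $2$. We construct a continuous increasing sequence of sets $X_\alpha\subseteq I$ and nonzero elements $a_\alpha\in A$, for $\alpha<\lambda$, so that $X_0=\emptyset$ and

1. $X_{\alpha+1}\setminus X_\alpha$ is countable;
2. no condition with domain included in $X_\alpha$ lies below $a_\alpha$;
3. $-a_\alpha$ is a join of conditions with domains included in $X_{\alpha+1}$.

Suppose that $X_\alpha$ is given. Fewer than $\lambda$ conditions $p$ have domain included in $X_\alpha$, so their projections $\pi_A(p)$ are not dense in $A$. Choose a nonzero $a_\alpha\in A$ above none of these projections. This gives (2). By the c.c.c. there is a set $X_{\alpha+1}$ satisfying (1) and (3).

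Let $p$ be any condition. Let $F\subseteq\lambda$ be a finite set such that $\operatorname{dom}(p)$ misses $X_{\alpha+1}\setminus X_\alpha$ for every $\alpha\in F$. We claim that $p\not\leq\bigvee_{\alpha\in F}a_\alpha$.

Starting with $r=p$, treat the ordinals $\alpha\in F$ in increasing order. When $\alpha$ is reached, the current condition $r$ satisfies $\operatorname{dom}(r)\subseteq\operatorname{dom}(p)\cup X_\alpha$, and so $r\restriction X_{\alpha+1}=r\restriction X_\alpha$. By (2) and (3), this restriction is compatible with a condition $t\leq-a_\alpha$ whose domain is included in $X_{\alpha+1}$. Replace $r$ by the condition $r\cup t$. At the end, $r$ extends $p$ and is disjoint from all $a_\alpha$, $\alpha\in F$. This proves the claim.

If the finite sets $F_k$ are pairwise disjoint, then for each $p$ the claim applies to all but finitely many of them. Hence no condition lies below $\bigwedge_k\bigvee_{\alpha\in F_k}a_\alpha$. $\square$

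**1.1.3. Corollary.** *If $B$ is $\lambda$-crowded, then no algebra of density at least $\lambda$ embeds into both $B$ and a Cohen algebra.*

### 1.2. Forcing with an ideal

We use the standard Prikry-type forcing for diagonalizing an ideal.

**1.2.1. Definition.** Let $J$ be an ideal on a set $X$. The poset $P_J$ consists of the pairs $(s,C)\in X^{<\omega}\times J$, where $s$ is called the *stem*. Put $(t,D)\leq(s,C)$ if $s\subseteq t$, $C\subseteq D$, and $t(m)\notin C$ whenever $|s|\leq m<|t|$. Let $B_J$ be the completion of $P_J$.

The ideal $J$ has *calibre $(\lambda,\omega)$* if every $\lambda$-sequence of sets in $J$ has an infinite subsequence whose union is in $J$.

**1.2.2. Lemma.** *Suppose that $\theta$ is infinite and $|X|\leq\theta<\kappa=\operatorname{cof}(J)$.*

1. *$B_J$ has uniform density $\kappa$.*
2. *If $X$ is countable, then $B_J$ is c.c.c.*
3. *If $\lambda>\theta$ is regular and $J$ has calibre $(\lambda,\omega)$, then $B_J$ is $\lambda$-crowded.*

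*Proof.* Restricting the second coordinate to a cofinal subset of $J$ gives a dense set of size $\kappa$.

For the lower bound in (1), fix a condition $(s,C)$ and a set $E$ of fewer than $\kappa$ conditions. Choose $C'\in J$ including $C$ and not included in the second coordinate of any member of $E$. Given $(t,D)\in E$, pick $x\in C'\setminus D$ and append $|s|+1$ copies of $x$ to $t$. The resulting extension of $(t,D)$ is incompatible with $(s,C')$. Thus no member of $E$ lies below $(s,C')$ in $B_J$, which proves (1).

Conditions with the same stem are compatible, which gives (2). Among any $\lambda$ conditions as in (3), $\lambda$ many have the same stem $s$. Infinitely many of their second coordinates have a union $C\in J$, and then $(s,C)$ is a common lower bound. $\square$

To reach singular cardinals we need a property of ideals that survives finite products.

**1.2.3. Definition.** An ideal $J$ is *almost countably complete* if every $\omega_1$-sequence of sets in $J$ has an uncountable subsequence in which any countably many terms have their union in $J$.

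Every $\sigma$-ideal is almost countably complete. There are also examples on countable sets.

**1.2.4. Lemma.** *If $\lambda$ is regular and $\aleph_2\leq\lambda\leq\mathfrak b$, then there is an almost countably complete ideal of cofinality $\lambda$ on a countable set.*

*Proof.* Choose a sequence $\langle f_\xi:\xi<\lambda\rangle$ in $\omega^\omega$ that is strictly increasing modulo finite. Let $J$ be generated by the finite subsets of $\omega\times\omega$ and the sets
$$C_\xi=\{(m,l):l\leq f_\xi(m)\}.$$
Since $\lambda$ is regular, $\operatorname{cof}(J)=\lambda$. Any $\aleph_1$ sets in $J$ are included modulo finite in a single $C_\xi$. Uncountably many of them have the same finite part outside $C_\xi$, and the union of these is in $J$. $\square$

**1.2.5. Lemma.** *Let $\aleph_0\leq\theta<\kappa$. Let $\Lambda$ be the set of cofinalities of almost countably complete ideals on sets of size at most $\theta$.*

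1. *If $\kappa\in\Lambda$, put $\rho=\theta$.*
2. *If $\kappa$ is singular and $\Lambda\cap\kappa$ is unbounded in $\kappa$, put $\rho=\theta+\operatorname{cf}(\kappa)$.*

*In either case $\rho<\kappa$ and there is a $\rho^+$-crowded algebra in $\mathrm{BA}(\kappa)$. It is c.c.c. if $\rho=\aleph_0$.*

*Proof.* Case (1) follows directly from Lemma 1.2.2.

In case (2), choose almost countably complete ideals $J_i$, $i<\operatorname{cf}(\kappa)$, on disjoint sets $X_i$ of size at most $\theta$, with cofinalities increasing to $\kappa$. Let $J$ consist of the subsets of $\bigcup_iX_i$ that meet only finitely many $X_i$ and meet each $X_i$ in a member of $J_i$. Then $\operatorname{cof}(J)=\kappa$.

Among $\rho^+$ sets in $J$, uncountably many meet exactly the same sets $X_i$. Apply Definition 1.2.3 once for each of these finitely many indices. This shows that $J$ has calibre $(\rho^+,\omega)$, so Lemma 1.2.2 applies. $\square$

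### 1.3. Covering numbers

For a cardinal $\theta$, let $c(\theta)$ be the smallest size of a family $\mathcal Y\subseteq[\theta]^{\leq\aleph_1}$ such that every subset of $\theta$ of size at most $\aleph_1$ is covered by countably many members of $\mathcal Y$. In the notation of [S1] this is $\operatorname{cov}(\theta,\aleph_2,\aleph_2,\aleph_1)$.

Induction shows that $c(\theta)\leq\theta$ for infinite $\theta<\aleph_{\omega_1}$. At a successor cardinal above $\aleph_1$, each set to be covered is bounded. At a cardinal of countable cofinality, it is a countable union of bounded sets.

We need four results of Shelah. The first is a special case of the cov versus pp theorem [S1, II.5.4].

**1.3.1. Fact.** *If $\aleph_2\leq\theta\leq\kappa<c(\theta)$, then there is a singular cardinal $\mu\leq\theta$ of cofinality $\omega_1$ with $\operatorname{pp}(\mu)>\kappa$.*

The second follows from the no holes theorem [S1, II.2.3].

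**1.3.2. Fact.** *If $\mu$ is singular and $\lambda$ is regular with $\mu<\lambda<\operatorname{pp}(\mu)$, then $\lambda\in\operatorname{pcf}(a)$ for some set $a$ of regular cardinals in the interval $(\operatorname{cf}(\mu),\mu)$ with $|a|\leq\operatorname{cf}(\mu)$.*

The third is basic pcf theory; see [S1] or [AM, Section 4].

**1.3.3. Fact.** *Let $a$ be a set of regular cardinals with $|a|<\min(a)$, and let $\lambda\in\operatorname{pcf}(a)$. There is $a'\subseteq a$ with $\max\operatorname{pcf}(a')=\lambda$. For such a set, $\prod a'$ has cofinality $\lambda$ in the pointwise order.*

The fourth follows from the revised GCH theorem [S2]. It is used only for Theorem 0.2.

**1.3.4. Fact.** *If $\kappa\geq\beth_\omega$, then there are a regular uncountable $\lambda<\beth_\omega$ and a family $\mathcal Y\subseteq[\kappa]^\lambda$ of size $\kappa$ such that every set in $[\kappa]^\lambda$ is covered by fewer than $\lambda$ members of $\mathcal Y$.*

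A large covering number supplies the ideals required by Lemma 1.2.5.

**1.3.5. Lemma.** *Suppose that $\aleph_2\leq\theta<\kappa<c(\theta)$. There is an infinite $\mu<\kappa$ such that every regular $\lambda\in(\mu,\kappa]$ is the cofinality of a $\sigma$-ideal on a set of size at most $\mu$.*

*Proof.* Take $\mu$ from Fact 1.3.1. Given $\lambda$, Facts 1.3.2 and 1.3.3 provide a set $a'$ of regular uncountable cardinals below $\mu$ whose product has cofinality $\lambda$. On the set $\{(\nu,\alpha):\nu\in a',\ \alpha<\nu\}$, consider the sets whose section at each $\nu$ is bounded in $\nu$. They form a $\sigma$-ideal of cofinality $\lambda$. $\square$

Small covering numbers will be used through an elementary submodel. Fix a sufficiently large regular $\chi$. Call $M\prec H(\chi)$ a *$\kappa$-submodel* if $|M|=\kappa$ and $\kappa+1\subseteq M$. Every element of such an $M$ of size at most $\kappa$ is a subset of $M$.

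**1.3.6. Lemma.** *Let $\kappa\geq\aleph_2$.*

1. *Suppose that $c(\theta)\leq\kappa$ for all $\theta<\kappa$. Put $\lambda=\aleph_2$ if $\operatorname{cf}(\kappa)=\omega_1$, and $\lambda=\aleph_1$ otherwise. There is a $\kappa$-submodel $M$ such that every $Z\in[M]^\lambda$ has uncountable intersection with some $Y\in M$ of size $\aleph_1$.*
2. *If in addition $\mathfrak c\leq\kappa$, then every $Z\in[M]^\lambda$ has a countably infinite subset belonging to $M$.*
3. *If $\kappa\geq\beth_\omega$, then the conclusion of (2) holds for some $\kappa$-submodel $M$ and some regular uncountable $\lambda<\kappa$, with no assumption on $c$.*

*Proof.* Given a family $\mathcal Y$ of at most $\kappa$ subsets of $\kappa$, choose $\kappa$-submodels $M_0\in M_1\in\cdots$ with $\mathcal Y\in M_0$, and let $M=\bigcup_mM_m$. If $\lambda$ is regular and uncountable and $Z\in[M]^\lambda$, then $|Z\cap M_m|=\lambda$ for some $m$. Fix a bijection $e:\kappa\to M_m$ in $M$. Then $e^{-1}[Z]$ has size $\lambda$, and $e[y]\in M$ for every $y\in\mathcal Y$.

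For (1), choose $\mathcal Y\subseteq[\kappa]^{\leq\aleph_1}$ so that every bounded subset of $\kappa$ of size $\aleph_1$ is covered by countably many members. By the choice of $\lambda$, the set $e^{-1}[Z]$ has a bounded subset of size $\aleph_1$. It therefore has uncountable intersection with some $y\in\mathcal Y$. Take $Y=e[y]$.

The set $Y$ has an enumeration of length $\omega_1$ in $M$. Hence

$(*)$ every countable subset of $Y$ is included in a countable element of $M$.

If $\mathfrak c\leq\kappa$, all subsets of a countable element of $M$ belong to $M$. This proves (2).

For (3), take $\lambda$ and $\mathcal Y$ from Fact 1.3.4. Then $Z$ meets some $e[y]$ in $\lambda$ points. Since $2^\lambda<\kappa$, every subset of $e[y]$ belongs to $M$. $\square$

### 1.4. Two algebras from a submodel

The first algebra comes from countable compact sets. Obtaining bounded subsequences from convergent sequences is a standard method in Tukey theory; see [ST]. Here the bound has to be found inside $M$, which need not contain the sequence.

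**1.4.1. Lemma.** *Suppose that $\mathfrak b\leq\kappa\leq\mathfrak c$ and that $M,\lambda$ are as in Lemma 1.3.6(1). Then there is a $\lambda$-crowded c.c.c. algebra in $\mathrm{BA}(\kappa)$.*

*Proof.* Let $\mathcal K$ be the set of nonempty countable compact subsets of $2^\omega$, with the Hausdorff metric $d$. This is a separable metric space. For $K\in\mathcal K$ let
$$T_K=\{x\restriction m:x\in K,\ m<\omega\}.$$
Then $T_K\subseteq T_L$ if and only if $K\subseteq L$. Let $J$ be the ideal on $2^{<\omega}$ consisting of the subsets of the trees $T_K$ with $K\in\mathcal K\cap M$.

The model $M$ contains $\kappa$ reals, and fewer than $\kappa$ countable sets cannot cover them. Thus $\operatorname{cof}(J)=\kappa$. By Lemma 1.2.2 it remains to show that, in every $\lambda$-sequence from $\mathcal K\cap M$, infinitely many terms are included in a single member of $\mathcal K\cap M$.

This is clear if a term is repeated infinitely often. Otherwise the set $Z$ of terms has size $\lambda$. Choose $Y\in M$ of size $\aleph_1$ with $Y\cap Z$ uncountable. By separability there are $K\in Y\cap Z$ and distinct $K_m\in Y\cap Z$ with $d(K_m,K)\leq2^{-m}$. By $(*)$ there is a sequence $\langle L_l:l<\omega\rangle\in M$ of members of $\mathcal K$ in which every $K_m$ occurs. Write $K_m=L_{h(m)}$.

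Since $\mathfrak b\leq\kappa$, the set $M\cap\omega^\omega$ is unbounded. Choose $g\in M\cap\omega^\omega$ such that $h(m)\leq g(m)$ for infinitely many $m$. Put
$$E_m=\bigcup\{L_l:l\leq g(m),\ d(L_l,K)\leq2^{-m}\},\qquad L=K\cup\bigcup_mE_m .$$
Each $E_m$ is countable and compact, and its points lie within $2^{-m}$ of $K$. Therefore $L$ is countable and compact. Its definition uses only parameters from $M$, so $L\in M$. Finally, $K_m\subseteq L$ whenever $h(m)\leq g(m)$. $\square$

**1.4.2. Lemma.** *Suppose that $\lambda\leq\kappa$ is regular and uncountable, $M$ is a $\kappa$-submodel, and every $Z\in[M]^\lambda$ has a countably infinite subset belonging to $M$. Then there is a $\lambda$-crowded c.c.c. algebra in $\mathrm{BA}(\kappa)$.*

*Proof.* Let $R$ be the measure algebra of $2^\kappa$, with its usual measure $\mathrm m$. The set $R\cap M$ is a Boolean algebra, possibly incomplete. Let $B$ be its completion. It is c.c.c. and has density at most $\kappa$. Finite joins of elements of $R\cap M$ are the same in $R$ and in $B$.

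Each element of $R$ depends on countably many coordinates. Let $b\in R\cap M$ be nonzero, and let $E$ be a set of fewer than $\kappa$ nonzero elements of $R\cap M$. Choose a coordinate $\alpha<\kappa$ on which neither $b$ nor any member of $E$ depends. Then $b\wedge[\{x:x(\alpha)=0\}]$ is a nonzero element of $R\cap M$ with no member of $E$ below it. So $B$ has uniform density $\kappa$.

Now consider a $\lambda$-sequence of nonzero elements of $R\cap M$. We may assume that no term is repeated infinitely often. For some rational $\varepsilon>0$ there are then $\lambda$ distinct terms of measure greater than $\varepsilon$. By the hypothesis, some one-to-one sequence $\langle z_l:l<\omega\rangle$ of such terms belongs to $M$.

In $R$, the element $z=\bigwedge_m\bigvee_{l\geq m}z_l$ has measure at least $\varepsilon$. Choose consecutive finite intervals $I_k\subseteq\omega$ such that
$$\mathrm m\Bigl(z-\bigvee_{l\in I_k}z_l\Bigr)<\varepsilon2^{-k-2}.$$
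By elementarity, the sequence of intervals can be chosen in $M$. The element $q=\bigwedge_k\bigvee_{l\in I_k}z_l$, computed in $R$, then belongs to $M$ and has measure at least $\varepsilon/2$. It is therefore a nonzero lower bound of these finite joins in $B$. $\square$

### 1.5. The proofs of Theorems 0.1 and 0.2

Fix $\kappa\geq\aleph_2$. By Corollary 1.1.3, Theorem 0.1 follows once we find a $\lambda$-crowded algebra in $\mathrm{BA}(\kappa)$ for some uncountable $\lambda\leq\kappa$. At least one of the following cases occurs.

*Case 1: $\kappa\leq\mathfrak b$.* By Lemma 1.2.4, Lemma 1.2.5 applies with $\theta=\aleph_0$. Use its first clause if $\kappa$ is regular and its second if $\kappa$ is singular.

*Case 2: $\kappa>\mathfrak b$, and $c(\theta)\leq\kappa$ for all $\theta<\kappa$.* Take $M$ and $\lambda$ from Lemma 1.3.6(1). If $\kappa\leq\mathfrak c$, apply Lemma 1.4.1. If $\kappa>\mathfrak c$, apply Lemmas 1.3.6(2) and 1.4.2.

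*Case 3: $c(\theta)>\kappa$ for some $\theta<\kappa$.* Necessarily $\theta\geq\aleph_{\omega_1}$. Take $\mu$ from Lemma 1.3.5, and apply Lemma 1.2.5 with $\mu$ in place of $\theta$.

This proves Theorem 0.1.

For Theorem 0.2, suppose first that $\aleph_2\leq\kappa<\aleph_{\omega_1}$. Then Case 3 cannot occur. Moreover, $\kappa$ is either regular or of countable cofinality, so $\operatorname{cf}(\kappa)\neq\omega_1$. In Case 1 we have $\rho=\aleph_0$, and in Case 2 we have $\lambda=\aleph_1$. In both cases the algebra is c.c.c. and $\aleph_1$-crowded. By Corollary 1.1.3, $\mathbb C(\aleph_1)$ does not embed into it.

If $\kappa\geq\beth_\omega$, Lemmas 1.3.6(3) and 1.4.2 give the required c.c.c. algebra. $\square$

## 2. The example

Fix $2\leq n<\omega$, and put $\theta=\aleph_{n-1}$ and $\kappa=\aleph_n$. We use two standard facts. First, $[\aleph_m]^{<\aleph_i}$ has cofinality $\aleph_m$ under inclusion whenever $i\leq m<\omega$. Second, there are sets $S_\xi\in[\theta]^\theta$, $\xi<\kappa$, whose pairwise intersections are bounded in $\theta$.

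For $i<n$, let $J_i$ be the ideal on $\theta$ generated by the sets
$$S(\gamma,u)=\gamma\cup\bigcup_{\xi\in u}S_\xi\qquad(\gamma<\theta,\ u\in[\kappa]^{<\aleph_i}).$$
Since $\theta$ is regular and $|u|<\theta$, we have $S_\xi\subseteq S(\gamma,u)$ only if $\xi\in u$. It follows that $\operatorname{cof}(J_i)=\kappa$. By Lemma 1.2.2, the algebra $B_i=B_{J_i}$ belongs to $\mathrm{BA}(\kappa)$. Write $[s,\gamma,u]$ for the condition $(s,S(\gamma,u))$. These conditions are dense in $B_i$.

**2.1. Lemma.** *Fix $b\in B_i$ and a condition $[s,\gamma,v]$. There is $\beta<\kappa$ with the following property: if $[s,\gamma,v\cup w]\leq b$ for some $w\in[\kappa\setminus\beta]^{<\aleph_i}$, then $[s,\gamma',v]\leq b$ for some $\gamma'<\theta$.*

*Proof.* We may assume that such a set $w$ exists for every $\beta$. Since each $w$ is bounded in $\kappa$, there are pairwise disjoint sets $w_m$, $m<\omega$, with $[s,\gamma,v\cup w_m]\leq b$. Their union has size less than $\theta$. So there is $\gamma'\in[\gamma,\theta)$ above which the sets $S(0,w_m)$ are pairwise disjoint.

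Let $(t,D)$ extend $[s,\gamma',v]$. The finitely many entries of $t$ after $s$ are at least $\gamma'$, so for some $m$ none of them belongs to $S(0,w_m)$. Then $(t,D\cup S(0,w_m))$ extends both $(t,D)$ and $[s,\gamma,v\cup w_m]$. Thus the conditions below $b$ are dense below $[s,\gamma',v]$, and $[s,\gamma',v]\leq b$. $\square$

**2.2. Lemma.** *Every subalgebra $A$ of $B_i$ of density $\kappa$ has a $\kappa$-sequence of nonzero elements in which no $\aleph_i$ terms have a common nonzero lower bound.*

*Proof.* We construct a continuous increasing sequence of ordinals $\delta_\alpha<\kappa$ and nonzero elements $a_\alpha\in A$, for $\alpha<\kappa$.

Given $\delta_\alpha$, choose a cofinal family $\mathcal V_\alpha\subseteq[\delta_\alpha]^{<\aleph_i}$ of size at most $\theta$. There are at most $\theta$ conditions $[s,\gamma,v]$ with $v\in\mathcal V_\alpha$, so their projections are not dense in $A$. Choose a nonzero $a_\alpha\in A$ above none of these conditions. Let $\delta_{\alpha+1}>\delta_\alpha$ exceed all the ordinals $\beta$ that Lemma 2.1 assigns to these conditions and to $b=a_\alpha$.

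Suppose that $[s,\gamma,u]\leq a_\alpha$. We claim that $u$ meets $[\delta_\alpha,\delta_{\alpha+1})$. If not, choose $v\in\mathcal V_\alpha$ including $u\cap\delta_\alpha$, and put $w=u\setminus\delta_{\alpha+1}$. Then $[s,\gamma,v\cup w]\leq a_\alpha$. Lemma 2.1 gives $[s,\gamma',v]\leq a_\alpha$ for some $\gamma'$, contrary to the choice of $a_\alpha$.

Since $|u|<\aleph_i$, the condition $[s,\gamma,u]$ lies below fewer than $\aleph_i$ terms of the sequence. $\square$

Suppose finally that $i<j<n$ and that an algebra $A$ of density $\kappa$ embeds into both $B_i$ and $B_j$. Take the sequence $\langle a_\alpha:\alpha<\kappa\rangle$ that Lemma 2.2 gives for the embedding into $B_i$. In $B_j$, choose a condition below the image of each $a_\alpha$. Among these conditions, $\aleph_i$ many have the same stem. They have a common lower bound, since $J_j$ is closed under unions of $\aleph_i$ sets. The embedding is complete, so the corresponding elements $a_\alpha$ have a nonzero meet in $A$. This contradicts the choice of the sequence and proves Example 0.3. $\square$
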